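# Which network games have Hamiltonian learning dynamics?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey and Piliouras proved that follow-the-regularized-leader (FTRL) is Hamiltonian in network zero-sum games. We turn this into an equivalence. For a larger class of games, which we call quasi-zero-sum, FTRL is Hamiltonian on its own state space. Conversely, take any other network game with a fully mixed equilibrium, where either the network is strongly connected or the equilibrium is isolated. Then for almost every choice of regularizers FTRL is not Hamiltonian, even locally, and even if the Poisson structure may depend on the regularizers. We also show that in a two-player game that is not rescaled zero-sum, an isolated fully mixed equilibrium is Lyapunov unstable for almost every choice of regularizers.

## 1. Previous results and what is new

The best previous results are sufficient conditions.

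- Hofbauer [5] proved that the two-player replicator dynamics is Hamiltonian, up to a time change, in rescaled zero-sum and partnership games with an interior equilibrium. He also raised the question for general bimatrix games.
- Alishah and Duarte [2] gave a Poisson structure for the replicator dynamics in polymatrix games that have a formal equilibrium and are zero-sum up to nonzero weights of either sign. See also [1].
- Bailey and Piliouras [4] treated arbitrary FTRL regularizers, in network zero-sum games, bipartite coordination games and almost all $2\times2$ games. For general networks they double the state space, and their Hamiltonian contains the initial condition.
- Ota and Fujimoto [8] gave another Hamiltonian for FTRL in network zero-sum games, also on a doubled space.

Conserved energies are known for positively weighted zero-sum networks [7] and for harmonic games [6]. So and Ma [9] study linearized stability for all regularizers at once.

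To my knowledge, no converse to the Hamiltonian theorems was known. We give a necessary and sufficient condition, which contains all the classes of finite games above from [4, 5, 8] and is strictly weaker than being weighted zero-sum. The main contribution is necessity.

Every differential equation becomes Hamiltonian after doubling its variables, so the converse must be posed on the true state space. Linearization cannot prove it, because the spectrum of a two-player game always has the Hamiltonian symmetry $\mu\mapsto-\mu$. We use a cubic normal-form coefficient instead.

## 2. Setting and results

There are $N\ge2$ players. Player $i$ has $n_i\ge2$ actions and payoff $\sum_{j\ne i}x_i^\top A^{(ij)}x_j$. Put
$$V_i=\Big\{\xi\in\mathbb R^{n_i}:\sum_s\xi_s=0\Big\},\qquad V=\bigoplus_iV_i .$$
Let $A_{ij}:V_j\to V_i$ be $A^{(ij)}$ followed by orthogonal projection. Put $A_{ii}=0$ and $A=(A_{ij})$. The network has an edge $j\to i$ when $A_{ij}\neq0$. Dot products are extended bilinearly to complex vectors.

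A *regularizer* $h_i$ is a continuous strictly convex function on the simplex that is smooth, with positive definite Hessian, in the relative interior. Under FTRL, player $i$ plays the maximizer $x_i$ of $y_i\cdot x_i-h_i(x_i)$, where $y_i$ is the cumulative payoff vector. Only the projection of $y_i$ to $V_i$ matters, so $V$ is the state space.

Let $p$ be a fully mixed Nash equilibrium. It is isolated if and only if $A$ is invertible. Translate $y$ so that $y=0$ corresponds to $p$. Let $\varphi_i$ be the translated convex conjugate of $h_i$, minus its affine part at $0$. Then $x_i-p_i=\nabla\varphi_i(y_i)$, and FTRL reads
$$\dot y=X(y):=A\nabla\varphi(y),\qquad \varphi(y)=\sum_i\varphi_i(y_i).$$
Near $0$, write
$$\nabla\varphi(y)=Sy+T(y,y)+U(y,y,y)+O(|y|^4),\qquad L:=AS .$$
Here $S,T,U$ are block-diagonal symmetric tensors, and $S$ is positive definite. All such triples occur. They correspond diffeomorphically to the derivatives of orders 2, 3 and 4 of the $h_i$ at $p_i$. A set of regularizer profiles is *null* if its triples $(S,T,U)$ form a Lebesgue-null set, and "almost every" refers to this notion.

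We call $X$ *locally Hamiltonian* if $X=\pi\nabla E$ near $0$, for some smooth function $E$ and some smooth Poisson tensor $\pi$ of constant rank. This includes all symplectic structures.

**Definition.** The game is *quasi-zero-sum* if $M^\top A$ is skew-symmetric for some real invertible $M=\bigoplus_i M_i$, where $M_i$ is a scalar whenever the $i$-th block row of $A$ has rank at least 2. It is *weighted zero-sum* if every $M_i$ can be taken scalar.

Zero-sum networks have $M=I$, and bipartite coordination networks have $M_i=\pm1$. The two notions agree when $A$ is invertible. In general they differ: every $2\times n$ game with $A_{12},A_{21}\ne0$ is quasi-zero-sum, but for $n\ge3$ almost none is weighted zero-sum.

**Theorem 1 (classification).** *Suppose the network is strongly connected or $p$ is isolated. The following are equivalent.*

1. *The game is quasi-zero-sum.*
2. *There is one constant skew matrix $\Pi$ such that, for every choice of regularizers, $X=\Pi\nabla H$ near $0$ for some smooth $H=\sum_iH_i(y_i)$.*
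3. *The set of regularizers for which $X$ is locally Hamiltonian is not null.*

The implication $1\Rightarrow2$ needs neither hypothesis. It is global when $\varphi$ is smooth, as it is for the entropy.

For strongly connected networks we rule out more. Call a $C^4$ first integral $E$ near $0$ an *energy* if
$$\nabla E(0)=0\quad\text{and}\quad \ker D^2E(0)\subseteq\ker L .$$
A first integral with a nondegenerate critical point at $0$ is an energy. So is any $C^4$ function $E$ with $\nabla E(0)=0$ and $X=\pi\nabla E$ for a continuous skew matrix field $\pi$, because then $L=\pi(0)D^2E(0)$. This allows time changes and does not require the Jacobi identity. A locally Hamiltonian field has an energy, since in Darboux coordinates we can subtract a linear Casimir to make $\nabla E(0)=0$.

**Theorem 2 (no energy).** *If the game is strongly connected and not quasi-zero-sum, then $X$ has no energy whenever $(S,T)$ lies outside a certain closed null set.*

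**Theorem 3 (instability).** *If the game is strongly connected and not weighted zero-sum, and $p$ is isolated, then $p$ is Lyapunov unstable for almost every choice of regularizers.*

*For two players with $p$ isolated there is a dichotomy. If $A_{21}=-cA_{12}^\top$ with $c>0$, then $p$ is stable for all regularizers. Otherwise it is unstable for almost all.*

We can also fix the learning rule and vary the game.

**Theorem 4 (fixed regularizers).** *Let $N=2$ and $n_1,n_2\ge3$. Fix a fully mixed $p$ and regularizers with $D^3h_i(p_i)\ne0$ on $V_i$ for both players. The entropy, which gives the replicator dynamics, always qualifies. For almost every game with equilibrium $p$, the field $X$ has no energy. If $n_1=n_2$, then $p$ is also unstable for almost every such game.*

## 3. Quasi-zero-sum games are Hamiltonian

We prove $1\Rightarrow2$ in Theorem 1. The matrix
$$\Pi=AM^{-1}=M^{-\top}(M^\top A)M^{-1}$$
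is skew. If $M_i$ is a scalar, put $H_i=M_i\varphi_i$.

Otherwise the $i$-th block row of $\Pi$ has range in a line $\mathbb Re_i$, with $|e_i|=1$. By skewness, $\Pi\xi=(e_i\cdot\xi)\,\Pi e_i$ for $\xi\in V_i$. For $\eta\in V_i$ orthogonal to $e_i$, put
$$H_i(\eta+te_i)=\int_0^t e_i\cdot M_i\nabla\varphi_i(\eta+se_i)\,ds .$$
In both cases $\Pi\nabla H_i=\Pi M_i\nabla\varphi_i$. Summing over $i$ gives $\Pi\nabla H=A\nabla\varphi=X$. ∎

The implication $2\Rightarrow3$ is immediate.

The construction also applies without a fully mixed equilibrium. For an arbitrary fully mixed $p$, the dynamics is $\dot y=\Pi\nabla H+\beta$ with $\beta$ constant. With one auxiliary coordinate $r$, it is generated by $H+r$ and the constant Poisson matrix $\begin{pmatrix}\Pi&\beta\\-\beta^\top&0\end{pmatrix}$.

## 4. A cubic obstruction

We adapt the classical first Lyapunov coefficient. Call $\mu\in\mathbb C\setminus\{0\}$ *admissible* if $\pm\mu$ are simple eigenvalues of $L$ and $\pm2\mu,\pm3\mu$ are not eigenvalues. Choose right and left eigenvectors $u_\pm,f_\pm$ for $\pm\mu$, with $f_\pm\cdot u_\pm=1$. Put
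$$w_\pm=\pm\mu^{-1}A^\top f_\pm,\qquad R(s)=(sI-L)^{-1}A .$$
We look for a cubic polynomial map and a vector field,
$$W=u_+z_++u_-z_-+\sum_{2\le j+k\le3}W_{jk}z_+^jz_-^k,\qquad Y=\sum_\pm z_\pm(\pm\mu+c_\pm z_+z_-)\,\partial_{z_\pm},$$
such that, as Taylor series,
$$DW\,Y=X\circ W+O(|z|^4).\tag{1}$$

The quadratic terms of (1) are solved by
$$W_{20}=R(2\mu)T(u_+,u_+),\quad W_{02}=R(-2\mu)T(u_-,u_-),\quad W_{11}=-2S^{-1}T(u_+,u_-).$$
This is the only solution when $A$ is invertible. The equations for $W_{30}$ and $W_{03}$ are solvable because $\pm3\mu$ are not eigenvalues.

Let $F=2T(\cdot,W_{11})+3U(\cdot,u_+,u_-)$, a symmetric block-diagonal matrix. The $z_+^2z_-$ equation is
$$(\mu I-L)W_{21}+c_+u_+=A\,[\,2T(u_-,W_{20})+Fu_+\,].$$
This equation and its $z_+z_-^2$ counterpart are solvable exactly when
$$c_+=\mu\, w_+\cdot[2T(u_-,W_{20})+Fu_+],\qquad c_-=-\mu\, w_-\cdot[2T(u_+,W_{02})+Fu_-].$$
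Define $\ell=c_++c_-$. Rescaling the eigenvectors multiplies $\ell$ by a nonzero number.

**Lemma 5.** *If $X$ has an energy, then the negative of each eigenvalue of $L$ is an eigenvalue, and $\ell=0$ for each admissible $\mu$.*

*Proof.* Let $Q=D^2E(0)$. The quadratic terms of $\nabla E\cdot X=0$ give $QL+L^\top Q=0$. If $u$ is an eigenvector with eigenvalue $\lambda\ne0$, then $Qu\ne0$ and $L^\top Qu=-\lambda Qu$. This proves the first claim. For admissible $\mu$ it also gives $Qu_+=\eta f_-$ with $\eta\ne0$.

Compose the quartic Taylor polynomial of $E$ with $W$, and call the result $g$. It has no linear terms, and its $z_+z_-$ coefficient is $u_-\cdot Qu_+=\eta$. By (1), $Yg$ has no terms of degree at most 4. The linear part of $Y$ annihilates $z_+^2z_-^2$, so the coefficient of this monomial in $Yg$ is $\eta\ell$. Hence $\ell=0$. ∎

Let $\mathcal S$ be the space of complex symmetric block-diagonal matrices, and put $\chi(S,s)=\det(sI-AS)$. Call $A$ *even* if $\chi(S,-s)=\pm\chi(S,s)$ identically. Two-player games are even, since conjugation by $I\oplus(-I)$ sends $L$ to $-L$.

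Suppose $A$ is even. The derivatives of the eigenvalues $\pm\mu$ in any direction $F\in\mathcal S$ are $\pm\mu\,w_\pm\cdot Fu_\pm$. They must be opposite, so
$$w_+\cdot Fu_+=w_-\cdot Fu_-\qquad\text{for all }F\in\mathcal S.\tag{2}$$
The terms containing $F$ therefore cancel in $\ell$, and
$$\frac{\ell}{2\mu}=w_+\cdot T\big(u_-,R(2\mu)T(u_+,u_+)\big)-w_-\cdot T\big(u_+,R(-2\mu)T(u_-,u_-)\big).\tag{3}$$

## 5. The spectrum for generic regularizers

A *probe* is a real vector $a$ lying in a single $V_i$, with $Aa\ne0$ and $A^\top a\ne0$. In a strongly connected network, probes are open and dense in each $V_i$, so the matrices $aa^\top$ span $\mathcal S$.

Write $\partial_a$ for differentiation in $S$ in the direction $aa^\top$. Define
$$G_{ab}=a\cdot R(s)b=\sum_{m\ge0}\frac{a\cdot(AS)^mAb}{s^{m+1}},\qquad P_{ab}=\chi\, G_{ab}\in\mathbb C[S,s].$$
Differentiation gives $\partial_a\chi=-\chi G_{aa}$ and $\partial_aR=Raa^\top R$. Hence
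$$\partial_a\partial_b\log\chi=-G_{ab}G_{ba},\qquad \partial_aP_{ab}=\partial_bP_{ab}=0.\tag{4}$$
Also, $\chi$ has degree at most one in the direction $aa^\top$, because this is a rank-one perturbation.

**Lemma 6.** *Suppose a directed path, possibly of length zero, leads from the set $\{k:(Ab)_k\ne0\}$ to the set $\{j:(A^\top a)_j\ne0\}$. Then $G_{ab}\not\equiv0$.*

*Proof.* Take a shortest such path $j_0\to\dots\to j_r$, and set all other blocks of $S$ to zero. By minimality, it is the only walk of length $r$ between the two sets that uses only these vertices. Thus
$$a\cdot(AS)^{r+1}Ab=(A^\top a)_{j_r}\cdot S_{j_r}A_{j_rj_{r-1}}\cdots A_{j_1j_0}S_{j_0}(Ab)_{j_0}.$$
Take $S_{j_l}=e_le_l^\top$ with generic $e_l\in V_{j_l}$. The right side is then a product of nonzero scalars. ∎

**Lemma 7.** *Let the network be strongly connected. Write $\chi=s^mD$ with $s\nmid D$ in $\mathbb C[S,s]$. Then $D$ is irreducible. Moreover, for $S$ outside a proper algebraic subset $Z\subset\mathcal S$:*

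1. *$L$ has nonzero eigenvalues, and they are all simple.*
2. *For each of them, the right eigenvector $u$ and the vector $A^\top f$, where $f$ is the left eigenvector, have nonzero components at every player.*
3. *If $A$ is not even, no two nonzero eigenvalues are opposite.*

*Proof.* By Lemma 6, $G_{ab}\not\equiv0$ for all probes $a,b$. In particular $\partial_aD=-DG_{aa}\ne0$, so $D$ is nonconstant.

Suppose $D=D_1D_2$ nontrivially. Since $D$ is monic in $s$, we may take both factors monic and of positive degree in $s$. A factor independent of $S$ would be a power of $s$, as one sees by putting $S=0$. So both factors depend on $S$, and there are probes with $\partial_aD_1\ne0$ and $\partial_bD_2\ne0$. The degree-one property forces $\partial_aD_2=\partial_bD_1=0$. Then $\partial_a\partial_b\log\chi=0$, contradicting (4).

Thus $D$ is irreducible. Its discriminant in $s$ and $D(S,0)$ are nonzero polynomials, which gives claim 1.

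The nonzero polynomial $P_{ab}$ is constant in the direction $bb^\top$, while $D$ is not. So $D\nmid P_{ab}$, and their resultant in $s$ is nonzero. At a simple eigenvalue $\lambda$, with $f\cdot u=1$,
$$P_{ab}(\lambda)=\chi'(\lambda)\,(a\cdot u)\,(A^\top f\cdot b).\tag{5}$$
Taking one probe $a=b$ for each player gives claim 2.

If $A$ is not even, then $D(S,s)$ and $D(S,-s)$ are coprime. Their resultant gives claim 3. ∎

## 6. Vanishing of the obstruction determines the game

**Proposition 8.** *Let $A$ be even and strongly connected. Let $S_0\notin Z$ be real and positive definite, with an admissible eigenvalue $\mu$. Suppose that, along the branch $\mu(S)$, we have $\ell=0$ for all real $S$ near $S_0$ and all $T$. Then the game is quasi-zero-sum.*

*Proof.* Call a probe $a$ *good* if the four numbers $a_\pm:=a\cdot u_\pm$ and $a\cdot w_\pm$ are nonzero. By Lemma 7, good probes are open and dense in each $V_i$. By (2) with $F=aa^\top$, we may define
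$$k(a)=\frac{a\cdot w_+}{a_-}=\frac{a\cdot w_-}{a_+}\ne0 .$$
The first two steps show that, at $S_0$, all good probes satisfy
$$k(a)\;a\cdot Ab+k(b)\;b\cdot Aa=0.\tag{6}$$
This is trivial if $a\cdot Ab=b\cdot Aa=0$. By symmetry, assume $a\cdot Ab\ne0$.

**Step 1: a coefficient of $\ell$ factors.** Define rational functions of $s$ by
$$\rho(s)=\frac{G_{ba}(-s)}{G_{ab}(s)},\qquad \theta(s)=\frac{G_{ab}(s)}{G_{ab}(-s)} .$$
By (4), $G_{ab}G_{ba}$ is even in $s$. Therefore
$$G_{ba}(\mp s)=\rho(s)\,G_{ab}(\pm s).\tag{7}$$
The residue of $G_{ab}$ at $\pm\mu$ is $\pm\mu\,k(b)\,a_\pm b_\mp$. Comparing residues gives
$$\rho(\mu)=\frac{k(a)}{k(b)},\qquad \theta(\mu)=\frac{a_+b_-}{a_-b_+}.\tag{8}$$

Take the cubic part of $\varphi$ to be $\frac13\tau_1(a\cdot y)^3+\frac13\tau_2(b\cdot y)^3$. The coefficient of $\tau_1\tau_2$ in (3) is
$$k(a)\big[a_-^2b_+^2G_{ab}(2\mu)-a_+^2b_-^2G_{ab}(-2\mu)\big]+k(b)\big[a_+^2b_-^2G_{ba}(2\mu)-a_-^2b_+^2G_{ba}(-2\mu)\big].$$
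When $G_{ab}(\pm2\mu)\ne0$, equations (7) and (8) turn this into
$$k(b)\,a_-^2b_+^2\,G_{ab}(-2\mu)\,\big(\rho(\mu)-\rho(2\mu)\big)\big(\theta(2\mu)-\theta(\mu)^2\big).\tag{9}$$

**Step 2: move $\mu$ while keeping $\rho$ and $\theta$ fixed.** Put $S=S_0+\sigma aa^\top$ for small real $\sigma$. By (4), $P_{ab}$ and $P_{ba}$ do not depend on $\sigma$. Since $\chi(S,-s)=\pm\chi(S,s)$, neither do $\rho$ and $\theta$. On the other hand,
$$\frac{d\mu}{d\sigma}=\mu\,(a\cdot w_+)\,a_+\ne0 .$$
So $\mu$ takes infinitely many values, and all but finitely many satisfy $P_{ab}(\pm2\mu)\ne0$. At these values (9) vanishes. Hence, as rational functions,
$$\big(\rho(s)-\rho(2s)\big)\big(\theta(2s)-\theta(s)^2\big)\equiv0 .$$
As $s\to\infty$ we have $G_{ab}(s)\sim(a\cdot Ab)/s$. Thus $\theta\to-1$, and the second factor tends to $-2$. The first factor must therefore vanish identically, which makes $\rho$ constant. Now
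$$\frac{k(a)}{k(b)}=\rho(\mu)=\rho(\infty)=-\frac{b\cdot Aa}{a\cdot Ab},$$
which is (6).

**Step 3: construct $M$.** Let $\alpha_i$ and $\gamma_i$ be the $i$-th components of $u_-$ and $w_+$. Then $k(a)=(a\cdot\gamma_i)/(a\cdot\alpha_i)$ on $V_i$. Clearing denominators in (6) gives a polynomial identity on $V_i\times V_j$:
$$(a\cdot\gamma_i)(b\cdot\alpha_j)(a\cdot A_{ij}b)+(a\cdot\alpha_i)(b\cdot\gamma_j)(b\cdot A_{ji}a)=0.$$

If $\gamma_i$ is proportional to $\alpha_i$, then $k$ equals a constant $\kappa_i\neq0$ on $V_i$. Put $C_i=I$.

Otherwise, unique factorization shows that for every $j$, the form $a\cdot\alpha_i$ divides $a\cdot A_{ij}b$, and $a\cdot\gamma_i$ divides $b\cdot A_{ji}a$. The $i$-th block row and block column of $A$ are real and nonzero. So $\alpha_i$ and $\gamma_i$ are multiples of real vectors $e_i$ and $g_i$, and the block row has rank one, with range $\mathbb Re_i$. Write $k(a)=\kappa_i(a\cdot g_i)/(a\cdot e_i)$, and choose a real invertible $C_i$ with $C_i^\top e_i=g_i$.

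In both cases $k(a)\,a\cdot Ab=(\kappa_iC_ia)\cdot Ab$. Since good probes span $V$, equation (6) says that $M^\top A$ is skew for $M=\bigoplus\kappa_iC_i$. This is a homogeneous linear condition on $(\kappa_i)$ with real coefficients. Replace $\kappa_i$ by $\operatorname{Re}(c\kappa_i)$, choosing $c\in\mathbb C$ so that none of these numbers vanishes. The resulting $M$ is real and invertible. ∎

**Corollary 9.** *Let the game be strongly connected and not quasi-zero-sum. Outside a closed null set of $(S,T)$, the following holds. If $A$ is not even, $L$ has an eigenvalue whose negative is not an eigenvalue. If $A$ is even, $L$ has an admissible eigenvalue with $\ell\ne0$.*

*Proof.* The first case is Lemma 7. In the second case the stated property is open. At any $S_0\notin Z$, an eigenvalue of maximal modulus is admissible, and its branch stays admissible on a ball $B$ around $S_0$. Choose the eigenvectors analytically on $B$. Then $\ell$ is analytic in $(S,T)$ for $S\in B$. By Proposition 8 it is not identically zero, so its zero set is null. Countably many such balls cover the positive definite matrices outside $Z$. ∎

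**Theorem 2** follows from Corollary 9 and Lemma 5. This also proves Theorem 1 for strongly connected networks.

## 7. Networks that are not strongly connected

To finish Theorem 1, let $A$ be invertible and not weighted zero-sum. We show that $X$ is almost never locally Hamiltonian.

The matrix $A$ is block triangular with respect to the strongly connected components. Each diagonal block $A^C$ is invertible. So each component $C$ has at least two players, and Lemma 7 applies to it. The spectrum of $L$ is the union of the spectra of the components.

Scaling $S$ on one component scales only that component's eigenvalues. By Fubini's theorem, the following therefore hold for almost every $S$:

- $L$ has simple spectrum.
- No eigenvalue is an integer multiple of an eigenvalue of another component.
- If $\mu,\nu$ belong to different components and $j,k$ are nonzero integers, then $j\mu+k\nu$ is not an eigenvalue.

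Let $\widehat C$ consist of $C$ and all players with a path to $C$. Both $\widehat C$ and $\widehat C\setminus C$ form autonomous subsystems.

**Case 1: some component $C$ is not weighted zero-sum.** Apply Corollary 9 to $C$. An eigenvalue with no opposite in $C$ has no opposite in the whole game. An admissible $\mu$ for $C$ is admissible for the whole game.

In the latter case, none of $0,\pm\mu,\pm2\mu,\pm3\mu$ is an eigenvalue on $\widehat C\setminus C$. So $W$ vanishes there, degree by degree. Its $C$-component then solves (1) for the subgame $C$, and $\ell\ne0$ for the whole game too. In either case Lemma 5 excludes an energy.

**Case 2: every component is weighted zero-sum.** Since the whole game is not, there is an edge from a component $C$ to another component $C'$. On each component, $L$ is a skew matrix times a symmetric one, so its spectrum is symmetric. Let $\mu_1$ and $\mu_2$ be eigenvalues of maximal modulus in $C$ and $C'$ respectively. Write $u_{\pm k},f_{\pm k},w_{\pm k}$ for the vectors of Section 4 associated with $\pm\mu_k$.

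By the nonresonance conditions above, (1) can be solved in four variables $z_{\pm1},z_{\pm2}$, with $W=\sum_{k,\pm} u_{\pm k}z_{\pm k}+\cdots$ and
$$Y=\sum_{k,\pm}z_{\pm k}\Big(\pm\mu_k+\sum_{l=1}^2c_{\pm k,l}\,z_lz_{-l}\Big)\partial_{z_{\pm k}} .$$
Write $Y=Y_1+Y_3$ for its linear and cubic parts.

*We have $c_{1,2}=0$.* Indeed, $f_1$ is supported on $\widehat C$. On $\widehat C$, the linear and quadratic parts of $W$ do not involve $z_{\pm2}$, because $C'$ is disjoint from this autonomous subsystem.

*We have $c_{2,1}\ne0$ almost everywhere.* For fixed $S$ and $T$, this coefficient is affine in $U$, with linear part
$$6\mu_2\;w_2\cdot U(u_2,u_1,u_{-1}).\tag{10}$$
Fix $i\in C'$. By triangularity and Lemma 7 for $C'$, the vectors $u_2$ and $w_2$ generically have nonzero $i$-th components.

The same is true of $u_{\pm1}$. Take a probe $a\in V_i$ of the subgame $C'$ and a probe $b$ of the subgame $C$. In the whole game, $P_{ab}\ne0$ by Lemma 6, and $\partial_bP_{ab}=0$. The irreducible polynomial $D^C$ of the subgame satisfies $\partial_bD^C\ne0$, so it does not divide $P_{ab}$. By (5), $a\cdot u_{\pm1}\ne0$ for generic $S$.

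Thus (10) is nonzero for $U(y,y,y)=\xi(\xi\cdot y)^3$ with generic $\xi\in V_i$. So $c_{2,1}$ vanishes only on a null set.

Now suppose $X=\pi\nabla E$ is locally Hamiltonian, with $\nabla E(0)=0$. Since $L=\pi(0)D^2E(0)$ is invertible, $\pi$ defines an invariant symplectic form $\omega$. Expand $W^*\omega=\Omega_0+\Omega_1+\Omega_2+\cdots$ by the degree of the coefficients. The form $\omega(0)$ is nondegenerate and pairs only opposite eigenvalues, so
$$\Omega_0=\eta_1\,dz_1\wedge dz_{-1}+\eta_2\,dz_2\wedge dz_{-2},\qquad \eta_1\eta_2\ne0 .$$
Invariance of $\omega$ and (1) give $\mathcal L_{Y_3}\Omega_0+\mathcal L_{Y_1}\Omega_2=0$. The operator $\mathcal L_{Y_1}$ is diagonal on monomial forms and annihilates $z_1z_2\,dz_{-1}\wedge dz_{-2}$. Taking the coefficient of this form gives
$$\eta_2c_{2,1}-\eta_1c_{1,2}=0 .$$
This fails almost everywhere. Theorem 1 is proved. ∎

## 8. Instability

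The next lemma combines volume preservation with a classical instability criterion of Molchanov type. We include a proof.

**Lemma 10.** *Suppose the eigenvalues of $L$ are $\pm i\omega_1,\dots,\pm i\omega_n$, with $\dim V=2n$ and the real numbers $\omega_k$ rationally independent. If $\ell\neq0$ for $\mu=i\omega_1$, then $0$ is unstable.*

*Proof.* First, forward stability implies backward stability. The flow preserves volume, since $\operatorname{div}X=\operatorname{tr}(A\,D^2\varphi)=0$. If $0$ is stable, it has arbitrarily small forward-invariant open neighborhoods $O$. The time-$t$ image of $O$ has full volume in $O$, so it is dense in $O$. Hence the flow maps $\overline O$ onto itself.

Normalize $u_-=\overline{u_+}$, so that $\ell=2\operatorname{Re}c_+$ is real. By the previous paragraph we may reverse time if necessary and assume $\ell>0$.

We use the Poincaré–Dulac theorem [3]: a polynomial change of coordinates removes all nonresonant terms up to any given order. For each integer $K\ge3$, it gives coordinates $z\in\mathbb C^n$ in which $I_k=|z_k|^2$ satisfies
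$$\dot I=\Phi(I)+O(|I|^K).$$
Here $\Phi$ is a polynomial that vanishes to second order, $I_k$ divides $\Phi_k$, and the quadratic part of $\Phi$ is independent of $K$. The restriction of the coordinate change to the $z_1$-plane solves (1). Hence, with $e_1$ the first coordinate vector,
$$\Phi(Je_1)=\big(\ell J^2+O(J^3)\big)e_1 .$$

There is a $C>0$, independent of $K$, such that $\|D\Phi(I)\|\le C|I|$ near $0$. Put $\kappa=4C/\ell$ and fix $K>\kappa+2$. Start a true orbit with $I(0)=\varepsilon e_1$. Let $J$ solve $\dot J=\Phi_1(Je_1)$ with $J(0)=\varepsilon$, and put $\Delta=|I-Je_1|$.

For a small fixed $\delta$, as long as $\Delta\le J\le\delta$ we have
$$\dot J\ge\tfrac12\ell J^2,\qquad \dot\Delta\le2CJ\Delta+C_1J^K .$$
So $d\Delta/dJ\le\kappa\Delta/J+C_2J^{K-2}$. Multiplying by $J^{-\kappa}$ and integrating from $\Delta=0$ gives $\Delta\le C_2J^{K-1}$. This is at most $J/2$ if $\delta$ is small, independently of $\varepsilon$. The estimates therefore persist until $J=\delta$, when $I_1\ge\delta/2$. Since $\varepsilon$ is arbitrarily small, $0$ is unstable. ∎

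**Proof of Theorem 3.** We have $\operatorname{tr}L=0$. So if any eigenvalue lies off the imaginary axis, one has positive real part, and $p$ is unstable.

Consider the regularizers for which the spectrum is imaginary, and hence symmetric. By Corollary 9, apart from a null set, $A$ is even and some admissible eigenvalue has $\ell\ne0$. By Lemma 10, it remains to show that the frequencies are rationally independent for almost every such $S$.

An imaginary spectrum gives $\operatorname{tr}(ASAS)<0$. Since the matrices $aa^\top$ span $\mathcal S$, there are probes with $\nu^2:=(a\cdot Ab)(b\cdot Aa)\ne0$. At $S_*=aa^\top+bb^\top$, the only nonzero eigenvalues are $\pm\nu$, and both are simple.

Let $\pm\mu_1,\dots,\pm\mu_n$ be local analytic branches of the eigenvalues. Suppose an integer relation $\sum m_k\mu_k=0$ holds identically, say with $m_1\ne0$. It persists under analytic continuation in $\mathcal S\setminus Z$. Since $D$ is irreducible, continuation acts transitively on its roots. We can therefore continue to points arbitrarily near $S_*$ with $\mu_1$ near $\nu$, and hence with $\mu_2,\dots,\mu_n$ near $0$. In the limit $m_1\nu=0$, a contradiction. So each of the countably many nontrivial relations holds only on a null set. This proves the first statement.

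For two players, invertibility of $A$ implies strong connectivity. It remains to treat the weighted zero-sum games, $A_{21}=-cA_{12}^\top$. If $c>0$, the first integral $c\varphi_1+\varphi_2$ has a strict minimum at $0$, so $p$ is stable. If $c<0$, then $L^2|_{V_1}=|c|A_{12}S_2A_{12}^\top S_1$ has positive eigenvalues, so $p$ is unstable. ∎

## 9. Fixed regularizers

**Proof of Theorem 4.** Change coordinates linearly within each $V_i$ so that $S=I$. We first find one game with $\ell\ne0$.

There is a unit vector $u\in V_1$ such that $t=T(u,u)$ is not parallel to $u$. Otherwise the cubic form $u\cdot T(u,u)$ would be constant on the connected unit sphere, and being odd it would vanish. Choose a unit vector $e\in V_1$ with $e\perp u$ and $e\cdot t\ne0$. Choose $u',t',e'\in V_2$ in the same way. Take
$$A=L_0+ee'^\top,\qquad L_0=uu'^\top+u'u^\top .$$
The nonzero eigenvalues are $\pm1$, both simple, with $u_\pm=u\pm u'$ and $w_\pm=u_\pm/2$. Direct calculation gives
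$$T(u_\pm,u_\pm)=t+t',\qquad T(u_+,u_-)=t-t',\qquad R(2)-R(-2)=\tfrac43L_0+ee'^\top .$$
By (3),
$$\ell=(t-t')\cdot\big(\tfrac43L_0+ee'^\top\big)(t+t')=(e\cdot t)(e'\cdot t')\ne0 .$$

Consider the complex pairs $(A_{12},A_{21})$ that have an admissible eigenvalue with $\ell\ne0$. This set is the projection of a set defined by polynomial equations and inequations, so it is constructible by Chevalley's theorem. It contains a neighborhood of our example. Its complement therefore lies in a proper algebraic subset.

The games with equilibrium $p$ form a vector space that maps linearly onto the real pairs $(A_{12},A_{21})$. So Lemma 5 gives the first claim.

Let $n_1=n_2$. The eigenvalues of $L$ are the square roots of those of $A_{12}A_{21}$. The map from the pair to the characteristic polynomial of this product is almost everywhere a submersion. So rational relations among the frequencies occur only on a null set. Instability follows from $\operatorname{tr}L=0$ and Lemma 10, as before.

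Finally, the cubic form of the entropy is $-\sum_s\xi_s^3/p_{is}^2$. If it vanishes on all differences of two coordinate vectors, then $p_i$ is uniform. In that case it is nonzero at $(1,1,-2,0,\dots,0)$. ∎

Hofbauer [5] already studied nonlinear stability for the bimatrix replicator dynamics, and I claim no priority for low-dimensional replicator cases of Theorem 4.

## 10. General finite games, and limits of the results

If the symplectic form is required to be independent of the regularizers, then the network structure itself is forced. In an arbitrary finite game, FTRL is $\dot y=v(x(y))$, where $v$ is the multi-affine payoff field projected to $V$. Here $y$ is not translated.

**Proposition 11.** *A single symplectic form on $V$ is preserved by FTRL for all regularizers, wherever the field is smooth, if and only if $v$ is affine with derivative $\Pi\Lambda$, where $\Pi$ is skew and invertible and $\Lambda$ is block scalar.*

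*Proof.* If $v$ has this form, then $\dot y=\Pi\nabla H$, where $H$ is $\sum_i\Lambda_ih_i^*$ plus a linear function.

Conversely, let $\omega$ be preserved, and let $\Omega$ be its matrix at $y=0$. Fix a fully mixed $x$ and put $B=\Omega\,Dv(x)$. Use quadratic regularizers centered at $x$, with inverse Hessian $S$. Invariance at $y=0$ reads
$$(\partial_{v(x)}\omega)(0)+BS-SB^\top=0 .$$
This affine identity holds for an open set of $S$, so $BS=SB^\top$ for all $S\in\mathcal S$. Taking $S=aa^\top$ shows that $Ba$ is parallel to $a$ for each $a\in V_i$. Thus $B$ is block scalar at every $x$. Consequently $(\Omega v)_i$ depends only on $x_i$. Being multi-affine, it is affine, so $B$ is constant. Take $\Pi=\Omega^{-1}$ and $\Lambda=B$. ∎

The exceptional null sets in Theorems 1–3 cannot be removed. With Euclidean regularizers the flow is linear near $p$. Every two-player game with simple nonzero spectrum is then locally Hamiltonian, and it is stable if that spectrum is imaginary.

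Two questions are not settled here. One is to list all exceptional games for the entropy alone. The other is to classify networks that are not strongly connected and whose fully mixed equilibria are not isolated.

## References

1. H. N. Alishah, Conservative replicator and Lotka–Volterra equations in the context of Dirac/big-isotropic structures, *J. Geom. Mech.* 12 (2020).
2. H. N. Alishah and P. Duarte, Hamiltonian evolutionary games, arXiv:1404.5900.
3. V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, Springer, Chapter 5.
4. J. P. Bailey and G. Piliouras, Multi-agent learning in network zero-sum games is a Hamiltonian system, arXiv:1903.01720.
5. J. Hofbauer, Evolutionary dynamics for bimatrix games: a Hamiltonian system?, *J. Math. Biol.* 34 (1996).
6. D. Legacci, P. Mertikopoulos, C. H. Papadimitriou, G. Piliouras and B. S. R. Pradelski, No-regret learning in harmonic games: extrapolation in the face of conflicting interests, arXiv:2412.20203.
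7. P. Mertikopoulos, C. Papadimitriou and G. Piliouras, Cycles in adversarial regularized learning, arXiv:1709.02738.
8. T. Ota and Y. Fujimoto, Hamiltonian of polymatrix zero-sum games, arXiv:2505.12609.
9. G. So and Y.-A. Ma, Learnable mixed Nash equilibria are collectively rational, arXiv:2510.14907.
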